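\documentclass[11pt,leqno]{amsart}

\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\DeclareMathOperator{\stab}{Stab}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\supp}{supp}

\title[Maximal subgroups of torsion multi-edge spinal groups]{Maximal
  subgroups of torsion \\ multi-edge spinal groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
  Alexoudas, Klopsch and Thillaisundaram showed that in a torsion
  multi-edge spinal group acting on the regular $p$-adic rooted tree
  all maximal subgroups are normal of index~$p$.  We give a short
  proof that starts from the definition of the groups and treats all
  defining vectors alike.  It includes Pervova's theorem on torsion
  GGS-groups as a special case.
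\end{abstract}

\maketitle


\section{Introduction}
Groups acting on rooted trees supply some of the most accessible
finitely generated infinite torsion groups, beginning with the examples
of Grigorchuk~\cite{Grigorchuk} and of Gupta and Sidki~\cite{Gupta}.
The multi-edge spinal groups, also called multi-GGS groups, extend the
construction of Gupta and Sidki.  Such a group acts on the regular
$p$-adic rooted tree, where $p$ is an odd prime.  Its generators are a
rooted automorphism $a$ and directed automorphisms $b_1,\ldots,b_r$;
see Section~\ref{sec:groups}.  For $r=1$ one obtains the GGS-groups.

Finitely generated branch groups may have maximal subgroups of infinite
index, as Bondarenko~\cite{Bondarenko} and Francoeur and
Garrido~\cite{FG} showed.  Pervova~\cite{Pervova} proved that torsion
GGS-groups have none.  Alexoudas, Klopsch and
Thillaisundaram~\cite[Theorem~1.2]{AKT} extended her result as follows.

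\begin{theorem} \label{main}
  Let $p$ be an odd prime and let $G$ be a torsion multi-edge spinal
  group on the regular $p$-adic rooted tree.  Then all maximal
  subgroups of $G$ are normal and have index~$p$.
\end{theorem}

Klopsch and Thillaisundaram~\cite{KT} later allowed several directing
paths.  Garciarena and Petschick~\cite{GP} recovered
Theorem~\ref{main} from a criterion for constant spinal groups with
arbitrary finite rooted group.  For $r=1$ the theorem also follows from
the subgroup induction property, established by Francoeur and
Leemann~\cite{FL}.  The last two approaches take as input the branch
property of the groups and a theorem of
Francoeur~\cite[Section~3]{Francoeur} on projections of prodense
subgroups.

The purpose of this paper is to prove Theorem~\ref{main} directly.  No
result about groups acting on trees is assumed.  Beyond elementary
group theory, we need only that finitely generated soluble torsion
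groups are finite.

The plan is Pervova's: a proper dense subgroup has proper dense
projections, and yet one of its projections contains all the
generators.  The proof becomes short by exploiting one consequence of
torsion, namely that \emph{a non-trivial directed element has a
non-trivial rooted section at two or more first level vertices.}  Two
such vertices give the branch property by a single commutator
computation, provided that one is content to branch over $G''$
(Proposition~\ref{branch}).  This replaces the normal forms for
defining vectors and the case analysis in~\cite[Section~3]{AKT}.  The
choice between two such vertices also lets us remove a letter from any
element conjugating~$a$ (Proposition~\ref{rooted}).  This replaces the
theta maps of~\cite[Section~4.2]{AKT} and the cases left over by them
in~\cite[Proposition~5.4]{AKT}.  In addition, we do not need a
presentation of $G$ or the structure of $G/G'$, and properness of
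projections is obtained by a short argument on subdirect products
(Proposition~\ref{proper}).

Several ingredients are borrowed.  Lemma~\ref{sum} contains the easy
half of the known torsion criterion~\cite{NewHorizons,Vovkivsky}.
Taking commutators of elements with small supports is the usual way to
prove branchness, as in~\cite{Amaia}, and Proposition~\ref{justinf} is
Grigorchuk's argument from~\cite[Theorem~4]{NewHorizons}.
Proposition~\ref{directed} condenses~\cite[Proposition~5.3]{AKT},
with a minimal choice of the kind made in~\cite[Section~5]{FT}.  The
idea behind Proposition~\ref{proper}, that a subdirect product is
closed if all quotients of its factors are residually finite, is known
from work on subgroup separability; compare~\cite{GrigWils} and
\cite[Section~3]{Minasyan}.  Finally, the machinery of~\cite{GP} also
works with syllable length, and we do not claim that the idea of
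Proposition~\ref{rooted} has no counterpart there.  What we offer is
the short route through the whole proof.


\section{Preliminaries}

\subsection{The tree and its automorphisms}
Fix an odd prime $p$ and put $X = \mathbb{Z}/p\mathbb{Z}$.  The
vertices of the regular $p$-adic rooted tree $T$ are the finite words
over $X$, and those of length $n$ form the $n$th level.  Automorphisms
act on the right, and $g^f = f^{-1}gf$.  The \textit{section} $f|_v$ of
$f \in \Aut(T)$ at a vertex $v$ is defined by
$(vu)^f = v^f u^{f|_v}$.  It satisfies
\[
(fg)|_v = f|_v \, g|_{v^f} \quad \text{and} \quad f|_{vu} = (f|_v)|_u.
\]
We write $v * g$ for the automorphism that has section $g$ at $v$ and
moves only vertices with prefix~$v$.  Then
\begin{equation} \label{eq:star}
  v*(u*g) = (vu)*g \quad \text{and} \quad (v*g)^f = v^f * g^{f|_v}.
\end{equation}

\subsection{Subgroups of $\Aut(T)$}
For $H \le \Aut(T)$, let $\stab_H(n)$ be the pointwise stabilizer of
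the $n$th level.  These subgroups have finite index and trivial
intersection, so $H$ is residually finite.  The \textit{projection} of
$H$ at a vertex $v$ is the group
\[
H_v = \{ h|_v \mid h \in H,\ v^h = v \}.
\]
We have $(H_v)_u = H_{vu}$, and $H_{v^h} = (H_v)^{h|_v}$ for $h \in H$.


\section{Multi-edge spinal groups} \label{sec:groups}

\subsection{Construction}
Let $a$ be the automorphism that adds $1$ to the first letter of a word
and leaves the other letters unchanged.  Choose $r \ge 1$ linearly
independent vectors
$(e_{i,1},\ldots,e_{i,p-1}) \in (\mathbb{Z}/p\mathbb{Z})^{p-1}$, where
$1 \le i \le r$.  Let $b_i$ be the automorphism that fixes the first
level and has sections $b_i|_0 = b_i$ and $b_i|_x = a^{e_{i,x}}$ for
$x \in X \setminus \{0\}$.  The associated \textit{multi-edge spinal
group} is
\[
G = \langle A, B \rangle, \quad \text{where} \quad
A = \langle a \rangle \cong C_p \quad \text{and} \quad
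B = \langle b_1,\ldots,b_r \rangle \cong C_p^r.
\]
This is the definition in~\cite{AKT}, with the letter $p$ written
as~$0$.  Each $b \in B$ has sections
\[
b|_0 = b \quad \text{and} \quad b|_x = a^{e_x(b)} \text{ for } x \ne 0,
\]
with exponents $e_x(b) \in \mathbb{Z}/p\mathbb{Z}$.  The set
$\supp(b) = \{ x \in X \setminus \{0\} \mid e_x(b) \ne 0 \}$ is empty
only for $b=1$, and $b|_x$ generates $A$ whenever $x \in \supp(b)$.
Note that
\begin{equation} \label{eq:shift}
  (b^{a^i})|_x = b|_{x-i} \qquad \text{for $i,x \in X$.}
\end{equation}

All sections of the generators lie in $G$, hence so do all sections of
elements of~$G$.  Put $S = \stab_G(1)$.  This normal subgroup of index
$p$ contains $B$ and $G'$, and every element of $G \setminus S$ acts
on $X$ as a $p$-cycle.  For $x \in X$ we have a homomorphism
\[
\varphi_x \colon S \to G, \quad g \mapsto g|_x,
\]
and $H_x = \varphi_x(H \cap S)$ for every $H \le G$.

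\subsection{General properties}

\begin{lemma} \label{persist}
  Let $1 \ne C \le B$ and $\langle a, C \rangle \le H \le G$.  Then
  $\langle a, C \rangle \le H_v$ for all vertices~$v$.  In particular,
  each $\varphi_x$ is surjective and $G$ is transitive on every level.
\end{lemma}

\begin{proof}
  By~\eqref{eq:shift}, for each $x \in X$ the group $H_x$ contains all
  first level sections of all elements of $C$.  These generate
  $\langle a, C \rangle$, and the first claim follows by induction on
  the length of~$v$.  In particular $G_v = G$.  Thus the stabilizer of
  any vertex permutes its $p$ children transitively, which gives
  transitivity on every level.
\end{proof}

\emph{From now on, $G$ is a torsion group.}  Being finitely generated,
it has finite quotients $G/G'$ and $G/G'''$.

\begin{lemma} \label{sum}
  The group $G$ is a $p$-group, and $\sum_{x \ne 0} e_x(b) = 0$ for
  all $b \in B$.  Consequently $|\supp(b)| \ge 2$ for all
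  $b \in B \setminus \{1\}$.
\end{lemma}

\begin{proof}
  Since $p$th powers lie in $S$ and sections lie in $G$, induction
  gives $g^{p^n} \in \stab_G(n)$ for all $g \in G$.  Hence elements of
  order prime to $p$ are trivial.

  Suppose that $s = \sum_{x \ne 0} e_x(b) \ne 0$, and put
  $g = ba^s \ne 1$.  Then
  \[
  \varphi_0(g^p) = b|_0 \, b|_s \, b|_{2s} \cdots b|_{(p-1)s} = ba^s = g.
  \]
  So the order of $g$ divides that of $g^p$, which is impossible in a
  $p$-group.
\end{proof}

\begin{proposition} \label{branch}
  For every vertex $v$ we have $v * G'' \le G''$.
\end{proposition}

\begin{proof}
  Fix $b \in B \setminus \{1\}$.  For $y \in X$ with
  $-y \in \supp(b)$, consider
  \[
  L(y) = \{ g \in G' \mid g|_x = 1 \text{ for all }
  x \in X \setminus \{0,y\} \} \trianglelefteq S.
  \]
  For $c \in B$, the commutator $[b^{a^y},c]$ has section
  $[b|_{x-y},c|_x]$ at $x \in X$.  Since $A$ is abelian, this
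  commutator lies in $L(y)$.  Thus the normal subgroup
  $\varphi_0(L(y))$ of $G$ contains $[b|_{-y},c]$ for all $c \in B$.
  As $b|_{-y}$ generates $A$, we get $G' \le \varphi_0(L(y))$.

  By Lemma~\ref{sum} there are two distinct choices $y,z$.  The
  elements of $[L(y),L(z)] \le G''$ have trivial sections at all
  $x \in X \setminus \{0\}$, and the image of this group under
  $\varphi_0$ contains $G''$.  Hence $0 * G'' \le G''$.  Now conjugate
  by powers of $a$ and iterate, using~\eqref{eq:star}.
\end{proof}

\begin{proposition} \label{justinf}
  Every non-trivial normal subgroup of $G$ has finite index.  In
  particular, all quotients of $G$ are residually finite.
\end{proposition}

\begin{proof}
  Let $1 \ne N \trianglelefteq G$, and let $g \in N$ move a vertex $v$
  of level~$n$.  For $s,t \in v * G'' \le G$, the element $s^g$ moves
  only vertices with prefix $v^g$, so it commutes with~$t$.  Since
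  $s \equiv s^g$ modulo $N$, we get $[s,t] \in N$.  Thus
  $v * G''' \le N$.  By~\eqref{eq:star} and transitivity,
  $u * G''' \le N$ for all $u$ of level~$n$.  Taking sections at level
  $n$ embeds $\stab_G(n)$ in a direct product of $p^n$ copies of $G$,
  so $|\stab_G(n) : \stab_N(n)| \le |G:G'''|^{p^n} < \infty$.
\end{proof}


\section{Length reduction}

\subsection{Letters}
We say that $g \in G$ can be \textit{written with the letters}
$c_1,\ldots,c_n \in B$, where $n \ge 0$, if
$g \in A c_1 A c_2 \cdots A c_n A$.  Equivalently,
\begin{equation} \label{eq:word}
  g = c_1^{\,a^{i_1}} \cdots c_n^{\,a^{i_n}} a^k
  \qquad \text{for some $i_1,\ldots,i_n,k \in X$.}
\end{equation}
Here $k=0$ precisely when $g \in S$.  No uniqueness is required of such
expressions.  Multiplying elements concatenates their lists of letters,
and $g^{-1}$ can be written with the letters
$c_n^{-1},\ldots,c_1^{-1}$.

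\begin{lemma} \label{letters}
  Let $g$ be as in~\eqref{eq:word}.
  \begin{enumerate}
  \item For $x \in X$, the section $g|_x$ can be written with those
    letters $c_j$ for which $i_j = x$.
  \item If $g \notin S$, then $\varphi_0(g^p)$ lies in $S$ and can be
    written with the letters $c_1,\ldots,c_n$ in some order.
  \end{enumerate}
\end{lemma}

\begin{proof}
  By~\eqref{eq:shift} we have
  $g|_x = c_1|_{x-i_1} \cdots c_n|_{x-i_n}$.  The $j$th factor is
  $c_j$ if $i_j = x$, and lies in $A$ otherwise.  This proves~(1).

  If $k \ne 0$, then $\varphi_0(g^p) = g|_0 \, g|_k \cdots g|_{(p-1)k}$
  is the product, in some order, of all the elements $c_j|_y$ with
  $1 \le j \le n$ and $y \in X$.  For $y=0$ these are the letters
  $c_j \in S$.  The others are powers of $a$, and their exponents add
  up to $0$ by Lemma~\ref{sum}.  This proves~(2).
\end{proof}

\subsection{Finding generators in projections}

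\begin{proposition} \label{directed}
  Let $C$ be a proper subgroup of $B$, and let $H \le G$ satisfy
  $HG' = G$.  Then some projection $H_v$ contains an element of
  $B \setminus C$.
\end{proposition}

\begin{proof}
  Consider the elements of $\bigcup_v H_v$ that can be written with
  letters whose product lies outside~$C$.  There are such elements:
  $H$ meets $bG'$ for $b \in B \setminus C$, and any product of
  commutators can be written with letters whose product is~$1$,
  because $B$ is abelian.  Choose such an element $g \in H_v$ and such
  letters $c_1,\ldots,c_n$ with $n$ minimal.

  By Lemma~\ref{letters}(2) we may assume that $g \in S$, after
  passing to $\varphi_0(g^p) \in H_{v0}$ if necessary.  Write $g$ as
  in~\eqref{eq:word}.  Lemma~\ref{letters}(1) shares out the letters
  among the sections $g|_x \in H_{vx}$.  For at least one $x \in X$,
  the letters given to $g|_x$ have product outside~$C$.  Minimality
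  forces $i_j = x$ for all $j$, and so
  $g|_x = c_1 \cdots c_n \in B \setminus C$.
\end{proof}

\begin{proposition} \label{rooted}
  Let $H \le G$ with $H \not\le S$ and $C = H \cap B \ne 1$.  Then
  some $G$-conjugate of some projection $H_v$ contains
  $\langle a, C \rangle$.
\end{proposition}

\begin{proof}
  Fix $b \in C \setminus \{1\}$.  For $m \ge 0$, let $H(m)$ be the
  projection of $H$ at the vertex $0 \cdots 0$ of level~$m$.  Each
  $H(m)$ contains~$C$.  We observe:
  \begin{equation} \label{eq:obs}
    \text{if $h \in H(m)$ maps $x \in \supp(b)$ to $0$, then
      $a^{h|_x} \in H(m+1)$.}
  \end{equation}
  Indeed, $H(m+1)$ contains $\varphi_0(b^h) = (b|_x)^{h|_x}$, and
  $b|_x$ generates~$A$.

  Since $H$ is transitive on $X$, it follows that $H(1)$ contains a
  conjugate of~$a$.  Choose $m \ge 0$ and $w \in G$ with
  $a^w \in H(m)$ so that $w$ can be written with as few letters as
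  possible, say~$n$.  Multiplying $w$ on the left by a power of $a$,
  we may assume that $w \in S$, so that
  \[
  w = c_1^{\,a^{i_1}} \cdots c_n^{\,a^{i_n}}.
  \]

  Suppose that $i_j \ne 0$ for some~$j$.  By Lemma~\ref{sum} there is
  $x \in \supp(b)$ with $x \ne i_j$.  The element
  $h = w^{-1} a^{-x} w \in H(m)$ maps $x$ to $0$, and
  \[
  h|_x = (w|_x)^{-1} \, w|_0.
  \]
  Lemma~\ref{letters}(1) gives the $j$th letter to neither $w|_x$ nor
  $w|_0$.  As $x \ne 0$, it gives no letter to both.  So $h|_x$ can be
  written with fewer than $n$ letters, and~\eqref{eq:obs} contradicts
  the choice of~$w$.

  Therefore all $i_j$ are $0$, and $w \in B$.  Then $w$ centralizes
  $C$, so $w H(m) w^{-1}$ contains both $a$ and~$C$.
\end{proof}


\section{Maximal subgroups}

\subsection{Dense subgroups}
A subgroup $K$ of a group $\Gamma$ is \textit{dense} if it meets every
coset of every subgroup of finite index.  In that case $K \cap \Delta$
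is dense in $\Delta$ whenever $|\Gamma:\Delta| < \infty$, and the image
of $K$ is dense in any quotient of~$\Gamma$.  Moreover, two
homomorphisms from $\Gamma$ to a residually finite group $Q$ that agree
on $K$ are equal.  To see this, one may assume that $Q$ is finite.  The
set on which they agree is then a subgroup of finite index containing
$K$, hence all of~$\Gamma$.

\begin{proposition} \label{proper}
  If $H$ is a proper dense subgroup of $G$, then so is every
  projection~$H_v$.
\end{proposition}

\begin{proof}
  By induction it suffices to treat $v = x \in X$.  The group
  $K = H \cap S$ is dense in $S$, so $H_x = \varphi_x(K)$ is dense in
  $\varphi_x(S) = G$.

  Suppose that $H_x = G$.  Since $HS = G$, the group $H$ is transitive
  on~$X$.  Its first level projections are therefore conjugate in $G$,
  and $\varphi_y(K) = G$ for all $y \in X$.  For $0 \le j \le p$, put
  \[
  S(j) = \{ g \in S \mid g|_0 = \cdots = g|_{j-1} = 1 \}
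  \trianglelefteq S,
  \]
  so that $S(0) = S$ and $S(p) = 1$.  We show by induction that
  $S = K S(j)$.

  Assume this for some $j < p$.  The subgroup
  $N = \varphi_j(K \cap S(j))$ is normal in $\varphi_j(K) = G$.  As
  $S/S(j) \cong K/(K \cap S(j))$, there is a homomorphism
  \[
  \theta \colon S \to G/N, \quad \theta(ks) = \varphi_j(k)N
  \qquad \text{for $k \in K$, $s \in S(j)$.}
  \]
  It agrees on $K$ with $g \mapsto \varphi_j(g)N$, and $G/N$ is
  residually finite by Proposition~\ref{justinf}.  So the two maps
  agree on $S$, whence $\varphi_j(S(j)) \le N$.  In other words, each
  element of $S(j)$ has the same section at $j$ as some element of
  $K \cap S(j)$.  This gives $S(j) \le K S(j+1)$ and completes the
  induction.

  For $j=p$ we obtain $S = K$.  Thus $H = HS = G$, a contradiction.
\end{proof}

\subsection{Proof of the main result}

\begin{theorem} \label{last}
  A torsion multi-edge spinal group $G$ has no proper dense subgroup.
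\end{theorem}

\begin{proof}
  Suppose that the set $\mathcal{P}$ of proper dense subgroups of $G$
  is non-empty.  It is closed under conjugation and, by
  Proposition~\ref{proper}, under projection.  Each
  $H \in \mathcal{P}$ satisfies $HG' = G$, and in particular
  $H \not\le S$.

  Choose $H \in \mathcal{P}$ for which $C = H \cap B$ has the largest
  possible order.  Proposition~\ref{directed}, applied with the
  trivial subgroup of $B$, shows that $C \ne 1$.  By
  Proposition~\ref{rooted}, some $L \in \mathcal{P}$ contains
  $\langle a, C \rangle$.  Since $L \ne G$, we have $C \ne B$.  All
  projections $L_v \in \mathcal{P}$ contain $C$, by
  Lemma~\ref{persist}, and one of them also contains an element of
  $B \setminus C$, by Proposition~\ref{directed}.  This contradicts
  the choice of~$H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
  Let $M$ be a maximal subgroup of $G$.  By Theorem~\ref{last} it is
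  not dense, so $MN \ne G$ for some normal subgroup $N$ of finite
  index.  Maximality gives $N \le M$.  Hence $M/N$ is a maximal
  subgroup of $G/N$, which is a finite $p$-group by Lemma~\ref{sum}.
  It follows that $M$ is normal of index~$p$.
\end{proof}


\end{document}
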